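\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}

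\numberwithin{equation}{section}

\title{A short proof of local higher rank finite generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Zhuang proved that a valuation minimizing the normalized volume of a klt singularity has a finitely generated associated graded ring. We give a short proof of their theorem. It rests on an elementary comparison of volumes and on one Koszul complex over an extended Rees algebra. It uses no special complements, no Koll\'ar models and no K-semistability of the minimizer.
\end{abstract}

\maketitle

\section{Introduction}

Motivated by volume minimization in Sasaki--Einstein geometry \cite{MSY08} and by metric tangent cones \cite{DS17}, Li \cite{Li18} attached to an $n$-dimensional klt singularity $x\in(X,\Delta)$ the \emph{normalized volume function}
\[
\hvol(v)=A_{X,\Delta}(v)^n\cdot\vol(v)
\]
on the space $\Val_{X,x}$ of real valuations centered at $x$. The Stable Degeneration Conjecture of \cite{Li18,LX18} predicted that its minimizer degenerates the singularity canonically to a K-semistable log Fano cone. A minimizer exists \cite{Blu18}, is quasi-monomial \cite{Xu20}, and is unique up to scaling \cite{XZ21}. If its graded ring is finitely generated, then the spectrum of that ring is the predicted cone \cite{LX18}. Finite generation was the last part to be settled, by Xu and Zhuang \cite{XZ25}. See \cite{Qi26} for a recent survey.

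\subsection{Main theorem}

We give a new proof of that result in its full generality.

\begin{thm}[{\cite[Theorem 1.1]{XZ25}}]\label{thm:main}
Let $x\in(X=\Spec R,\Delta)$ be a klt singularity over an algebraically closed field $\bk$ of characteristic zero. If $v\in\Val_{X,x}$ minimizes $\hvol$, then
\[
\gr_vR=\bigoplus_{\lambda\ge0}\ \{f\in R\mid v(f)\ge\lambda\}\,\big/\,\{f\in R\mid v(f)>\lambda\}
\]
is a finitely generated $\bk$-algebra.
\end{thm}

We quote two deep results, both of which the earlier proofs also need. One is that minimizers are quasi-monomial \cite{Xu20}, which depends on the boundedness of complements \cite{Bir19}. The other is the finite generation of adjoint rings \cite{BCHM}, which we apply once. The remaining inputs are standard and are recalled in Section \ref{s:prelim}.

\subsection{Finite generation via a nonzerodivisor}

For divisorial minimizers, Theorem \ref{thm:main} was deduced from \cite{BCHM} in \cite{Blu18,LX20}. Its higher rank analogue for Fano varieties was proved in \cite{LXZ22} by a boundedness argument. The known local proofs follow a plan of Xu \cite{Xu21}, and so does ours. One surrounds $v$ by divisorial valuations $v_1,\dots,v_r$ and forms the extended Rees algebra
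\[
\cR=\bigoplus_{m\in\bZ^r}\{f\in R\mid v_i(f)\ge m_i\text{ for all }i\}\cdot t_1^{-m_1}\cdots t_r^{-m_r}.
\]
For suitable $v_i$ this is finitely generated by \cite{BCHM}. The difficulty is to identify $\cR/(t_1,\dots,t_r)$ with $\gr_vR$.

In \cite{XZ25} this takes three stages. First, the K-semistability of $v$ \cite{XZ21}, the ACC for log canonical thresholds \cite{HMX14} and a minimal model program show that $v$ is an lc place of a special $\bQ$-complement. Second, tie-breaking and further minimal model programs place $v$ on a Koll\'ar model. Third, this model is degenerated along one divisor at a time, and an induction shows that the central fiber stays irreducible. Chen \cite{Che25} found a more algebraic and more general argument for the third stage, and his is the work closest to ours. Starting from the model supplied by the first two stages, he studies the Koszul complex of $t_1,\dots,t_r$ degree by degree, running a minimal model program in each degree in order to apply vanishing theorems.

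Our proof constructs no such model. We fix an affine chart $\Spec S$ of a log resolution on which $v$ is monomial, and a common denominator $h\in R$, so that $S\subseteq R[1/h]$. Let $\tilde h$ be the corresponding homogeneous element of $\cR$. Expanding functions into monomials shows that the kernel of $\cR/(t_1,\dots,t_r)\to\gr_vR$ consists of $\tilde h$-power torsion. The problem thus becomes to show that \emph{$\tilde h$ is a nonzerodivisor modulo $t_1,\dots,t_r$}.

This follows from a count of coefficients. Suppose that $(X,B)$ is klt with $B\ge\varepsilon\dv(h)$, and put $a_i=A_{X,B}(v_i)$. If $\sum a_i<\varepsilon$, then $\Spec\cR$ has a klt boundary containing $\dv(\tilde h)$ with coefficient $\varepsilon$ and each $\dv(t_i)$ with coefficient just below $1-a_i$. These $r+1$ coefficients add up to at least $r$, and Kawamata--Viehweg vanishing then shows that $\tilde h,t_1,\dots,t_r$ satisfy only the Koszul relations. Since $h$ and $\varepsilon$ are chosen before the $v_i$, Diophantine approximation achieves $\sum a_i<\varepsilon$ as long as $A_{X,B}(v)$ can be made arbitrarily small. We give the latter property a name.

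\begin{defn}
A valuation $v\in\Val_{X,x}$ is an \emph{almost lc place} of a pair $(X,\Delta')$ if for every $\delta>0$ there is an effective $\bQ$-Cartier $\bQ$-divisor $D$ such that $(X,\Delta'+D)$ is klt and $A_{X,\Delta'+D}(v)<\delta$.
\end{defn}

The argument just outlined proves the following criterion (Section \ref{s:fg}).

\begin{thm}\label{thm:criterion}
Let $x\in(X=\Spec R,\Delta)$ be a klt singularity and let $v\in\Val_{X,x}$ be quasi-monomial. Suppose that for every nonzero $h\in\fm_x$ there is a rational $\varepsilon>0$ such that $v$ is an almost lc place of $(X,\Delta+\varepsilon\dv(h))$. Then $\gr_vR$ is finitely generated.
\end{thm}

The idea of testing $v$ against a small multiple of an arbitrary divisor comes from \cite[Lemma 3.1]{LXZ22} and \cite[Lemmas 3.2 and 3.3]{XZ25}; see also \cite{Che24}. Those works produce complements having $v$ as an actual lc place. We need only the approximate statement, and so we avoid the ACC. In Section \ref{s:minimizer} we derive it for minimizers directly from the inequality $\hvol(w)\ge\hvol(v)$.

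The papers \cite{XZ25,Che25} also contain structural results on Koll\'ar models and their generalizations. We neither use nor reprove them.

\section{Preliminaries}\label{s:prelim}

The ground field $\bk$ is algebraically closed of characteristic zero, and our terminology for singularities is that of \cite{KM98}. In a \emph{pair} $(X,B)$, the variety $X$ is normal, $B$ is an effective $\bQ$-divisor, and $K_X+B$ is $\bQ$-Cartier. Log resolutions are projective.

A \emph{klt singularity} $x\in(X=\Spec R,\Delta)$ is an affine klt pair with a closed point $x$, whose maximal ideal is $\fm_x$. Shrinking $X$ around $x$ changes neither $\hvol$ nor $\gr_vR$. If $\dim X=1$, then $\gr_vR$ is a polynomial ring in one variable for every $v\in\Val_{X,x}$. We therefore assume that $n=\dim X\ge2$.

\subsection{Valuations and normalized volume}

For $v\in\Val_{X,x}$ and $\lambda\in\bR$, put
\[
\fa_\lambda(v)=\{f\in R\mid v(f)\ge\lambda\},\qquad \ell_v(\lambda)=\dim_\bk R/\fa_\lambda(v),
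\]
and define $\fa_{>\lambda}(v)$ similarly. The function $\ell_v$ is nondecreasing and vanishes for $\lambda\le0$. The volume of $v$ is
\[
\vol(v)=\limsup_{\lambda\to\infty}\frac{\ell_v(\lambda)}{\lambda^n/n!}<\infty.
\]
We write $w\ge v$ if $w(f)\ge v(f)$ for all $f\in R$.

Let $A_{X,\Delta}$ be the log discrepancy function on valuations (see \cite{JM12} and \cite[Section 2.1]{Xu20}). It is homogeneous of degree one, it is positive when $(X,\Delta)$ is klt, and $A_{X,\Delta+D}(v)=A_{X,\Delta}(v)-v(D)$ for $\bQ$-Cartier $D$. By convention $\hvol(v)=+\infty$ if $A_{X,\Delta}(v)=+\infty$. On a klt singularity $\hvol$ is positive \cite{Li18}. Hence a minimizer has finite log discrepancy and positive volume.

Let $\fa_\bullet=(\fa_k)_{k\ge1}$ be a graded sequence of $\fm_x$-primary ideals, and put $w(\fa_\bullet)=\inf_k w(\fa_k)/k$. If $(X,\Delta)$ is klt, then
\begin{equation}\label{eq:lct}
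\limsup_{k\to\infty}\ k\cdot\lct(X,\Delta;\fa_k)=\inf_w\frac{A_{X,\Delta}(w)}{w(\fa_\bullet)},
\end{equation}
where $w$ ranges over the valuations in $\Val_{X,x}$ with $w(\fa_\bullet)>0$. See \cite[Corollary 6.9]{JM12}, and \cite[Section 2.2.1]{Xu20} for the statement for klt pairs.

\subsection{Quasi-monomial valuations}\label{ss:qm}

We refer to \cite[Sections 3 and 5]{JM12} for the following facts. Let $\pi\colon Y\to X$ be a log resolution of $(X,\Delta)$. Let $E_1,\dots,E_r$ be distinct prime divisors on $Y$ which, together with the exceptional divisors and $\pi_*^{-1}\Delta$, have simple normal crossings. Let $\eta$ be a generic point of $\bigcap_jE_j$ with $\pi(\eta)=x$, and let $z_j$ be a local equation of $E_j$ at $\eta$.

Every $f\in\cO_{Y,\eta}$ has an expansion $f=\sum_{\gamma\in\bN^r}c_\gamma z^\gamma$ in $\widehat{\cO}_{Y,\eta}$ in which each $c_\gamma$ is zero or a unit. For $\beta\in\bR_{>0}^r$, the number
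\begin{equation}\label{eq:monomial}
v_\beta(f)=\min\{\langle\beta,\gamma\rangle\mid c_\gamma\ne0\}
\end{equation}
does not depend on the expansion. It defines a valuation $v_\beta\in\Val_{X,x}$ with
\begin{equation}\label{eq:linear}
A_{X,\Delta}(v_\beta)=\sum_j\beta_jA_{X,\Delta}(E_j).
\end{equation}
If $\beta$ is a primitive integral vector, then $v_\beta=\ord_F$ for a prime divisor $F$ over $X$. A valuation in $\Val_{X,x}$ is \emph{quasi-monomial} if it has the form $v_\alpha$ for some such data. The data can then be chosen so that $\alpha_1,\dots,\alpha_r$ are linearly independent over $\bQ$.

\begin{thm}[{\cite[Theorem 1.2]{Xu20}}]\label{thm:qm}
On a klt singularity, every minimizer of $\hvol$ is quasi-monomial.
\end{thm}

We approximate weights using a variant of \cite[Lemma 2.7]{LX18}. Throughout, $e_1,\dots,e_r$ is the standard basis of $\bZ^r$.

\begin{lem}\label{lem:approx}
Let $\alpha\in\bR^r_{>0}$ have $\bQ$-linearly independent coordinates, and let $\delta>0$. Then there are linearly independent primitive vectors $\beta^1,\dots,\beta^r\in\bZ_{>0}^r$ and real numbers $q_i,s_i>0$ such that
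\[
\beta^i-q_i\alpha\in(0,\delta)^r\quad\text{for all }i,\qquad\text{and}\qquad\alpha=\sum_is_i\beta^i.
\]
Moreover, $s_1,\dots,s_r$ are linearly independent over $\bQ$.
\end{lem}

\begin{proof}
Consider the bases $u^1,\dots,u^r$ of $\bR^r$ such that all $u^i$ lie in $(0,\delta)^r$ and $\alpha=\sum c_iu^i$ with all $c_i>0$. They form an open set, which is nonempty as one sees by perturbing the basis $\frac\delta2e_1,\dots,\frac\delta2e_r$. By Kronecker's theorem, the ray $\bR_{>0}\alpha$ has dense image in $\bR^r/\bZ^r$. So there is such a basis with $u^i=\beta^i-q_i\alpha$, where $\beta^i\in\bZ^r$ and $q_i>0$. The entries of $\beta^i$ are positive. After dividing $u^i$, $\beta^i$ and $q_i$ by a positive integer, we may assume that $\beta^i$ is primitive. Now
\[
\Big(1+\sum_ic_iq_i\Big)\alpha=\sum_ic_i\beta^i,
\]
which gives the $s_i$. The $\beta^i$ are linearly independent because $\alpha$ lies in no proper rational subspace. The $s_i$ are $\bQ$-linearly independent because their $\bQ$-span contains $\alpha_1,\dots,\alpha_r$.
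\end{proof}

\subsection{Vanishing and adjoint rings}

We need the following special cases of Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM87} and of \cite[Corollary 1.1.9]{BCHM}.

\begin{thm}\label{thm:inputs}
Let $\mu\colon Z\to W$ be a projective birational morphism from a smooth variety to a normal affine variety.
\begin{enumerate}
\item Let $\Theta$ be a $\bQ$-divisor on $Z$ with simple normal crossing support and coefficients in $[0,1)$. If $L$ is an integral divisor and $L-K_Z-\Theta$ is $\mu$-nef, then $H^i(Z,L)=0$ for $i>0$.
\item Let $(Z,\Theta_1),\dots,(Z,\Theta_l)$ be klt pairs. If there is an effective ample $\bQ$-divisor $G$ with $\Theta_j\ge G$ for all $j$, then
\[
\bigoplus_{p\in\bN^l}H^0\Big(Z,\Big\lfloor\sum_jp_j(K_Z+\Theta_j)\Big\rfloor\Big)
\]
is a finitely generated $\cO(W)$-algebra.
\end{enumerate}
\end{thm}

\section{Minimizers are almost lc places}\label{s:minimizer}

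In this section we show that minimizers satisfy the hypothesis of Theorem \ref{thm:criterion}.

\begin{prop}\label{prop:minimizer}
Let $x\in(X=\Spec R,\Delta)$ be a klt singularity, let $v$ be a minimizer of $\hvol$, and let $0\ne h\in\fm_x$. Then $v$ is an almost lc place of $(X,\Delta+\varepsilon\dv(h))$ for some rational $\varepsilon>0$.
\end{prop}

\subsection{Comparison of volumes}

We begin with a quantitative form of the strict monotonicity of the volume (cf.\ \cite{LX20}).

\begin{lem}\label{lem:volume}
Let $v,w\in\Val_{X,x}$ with $w\ge v$, and let $0\ne h\in\fm_x$. Then
\[
w(h)\vol(w)\le v(h)\vol(v).
\]
\end{lem}

\begin{proof}
Since $v$ is a valuation, the sequence
\[
0\to R/\fa_{\lambda-v(h)}(v)\xrightarrow{\ \cdot h\ }R/\fa_\lambda(v)\to R/(\fa_\lambda(v)+hR)\to0
\]
is exact, and the same holds for $w$. As $\fa_\lambda(v)\subseteq\fa_\lambda(w)$, comparing the last terms gives
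\[
\ell_w(\lambda)-\ell_w(\lambda-w(h))\le\ell_v(\lambda)-\ell_v(\lambda-v(h)).
\]
Integrating over $\lambda\le T$, we obtain
\[
w(h)\,\ell_w(T-w(h))\le\int_{T-w(h)}^T\ell_w(\lambda)\,d\lambda\le\int_{T-v(h)}^T\ell_v(\lambda)\,d\lambda\le v(h)\,\ell_v(T).
\]
Divide by $T^n/n!$ and let $T\to\infty$.
\end{proof}

\subsection{Perturbing the boundary}

The lemma limits how far $w(h)$ can exceed $v(h)$ in terms of the log discrepancy of $w$. This is all that we need.

\begin{proof}[Proof of Proposition \ref{prop:minimizer}]
Rescale $v$ so that $A_{X,\Delta}(v)=1$. Choose a rational $\varepsilon_0>0$ such that $(X,\Delta+\varepsilon_0\dv(h))$ is klt. Then $\varepsilon_0w(h)\le A_{X,\Delta}(w)$ for all $w\in\Val_{X,x}$, and in particular $\varepsilon_0v(h)\le1$. Put
\[
\varepsilon=2^{-n}\varepsilon_0,\qquad\Delta'=\Delta+\varepsilon\dv(h).
\]
We first show that
\begin{equation}\label{eq:monotone}
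A_{X,\Delta'}(w)\ge A_{X,\Delta'}(v)\qquad\text{for all }w\in\Val_{X,x}\text{ with }w\ge v.
\end{equation}
Let $y=A_{X,\Delta}(w)$, which we may assume to be finite. We must prove that $\varepsilon(w(h)-v(h))\le y-1$. Minimality of $v$ and Lemma \ref{lem:volume} give
\[
w(h)\vol(v)\le y^nw(h)\vol(w)\le y^nv(h)\vol(v).
\]
Hence $v(h)\le w(h)\le y^nv(h)$, and so $y\ge1$. If $y\le2$, then
\[
\varepsilon(w(h)-v(h))\le\varepsilon v(h)(y^n-1)\le2^{-n}(y^n-1)\le y-1.
\]
If $y\ge2$, then $\varepsilon w(h)\le2^{-n}y\le y-1$. This proves \eqref{eq:monotone}.

Now let $\fa_k=\fa_k(v)$, and let $w\in\Val_{X,x}$ satisfy $a:=w(\fa_\bullet)>0$. For $0\ne f\in R$ we have $f^k\in\fa_{\lfloor kv(f)\rfloor}$, so $kw(f)\ge a\lfloor kv(f)\rfloor$ for all $k$. Thus $w/a\ge v$, and \eqref{eq:monotone} gives $A_{X,\Delta'}(w)/a\ge A_{X,\Delta'}(v)$. By \eqref{eq:lct} for the klt pair $(X,\Delta')$,
\[
\limsup_{k\to\infty}\ k\cdot\lct(X,\Delta';\fa_k)\ge A_{X,\Delta'}(v).
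\]
Given $\delta>0$, we can therefore find $k$ and a rational number $c$ with
\[
0<c<\lct(X,\Delta';\fa_k)\qquad\text{and}\qquad ck>A_{X,\Delta'}(v)-\delta.
\]
Take an integer $N>c$ and general $\bk$-linear combinations $f_1,\dots,f_N$ of generators of $\fa_k$, and set $D=\frac cN\sum_j\dv(f_j)$. By Bertini's theorem on a log resolution of $(X,\Delta')$ and $\fa_k$, the pair $(X,\Delta'+D)$ is klt. Since $v(D)\ge ck$, we have $A_{X,\Delta'+D}(v)<\delta$.
\end{proof}

\section{Extended Rees algebras and finite generation}\label{s:fg}

This section proves Theorem \ref{thm:criterion}. We give a numerical criterion for a function to be a nonzerodivisor, apply it to an extended Rees algebra, and then identify the central fiber.

\subsection{A criterion for nonzerodivisors}

The proof of the next lemma is the standard argument with the Skoda complex, as in \cite[Section 9.6]{Laz04}. A related bound on the coefficients of an lc boundary is \cite[Theorem 18.22]{K+92}.

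\begin{lem}\label{lem:koszul}
Let $(W,B)$ be an affine klt pair, let $r\ge1$, and let $g_0,\dots,g_r\in\cO(W)$ be nonzero. Suppose that
\[
B\ge\sum_{i=0}^rc_i\dv(g_i)
\]
for some rational numbers $c_i\ge0$ with $\sum_{i=0}^rc_i\ge r$. Then multiplication by $g_0$ is injective on $\cO(W)/(g_1,\dots,g_r)$.
\end{lem}

\begin{proof}
Put $B'=B-\sum c_i\dv(g_i)\ge0$. Let $\mu\colon Z\to W$ be a log resolution of $(W,B')$ such that $(g_0,\dots,g_r)\cdot\cO_Z=\cO_Z(-G)$ for an effective divisor $G$. Write $K_Z+\Theta=\mu^*(K_W+B')$, and set
\[
L_j=-\lfloor\Theta\rfloor-jG=K_Z+\{\Theta\}-\mu^*(K_W+B')-jG.
\]
Since $-G$ is $\mu$-nef, Theorem \ref{thm:inputs}(1) gives $H^i(Z,L_j)=0$ for all $i>0$ and $j\ge0$.

Suppose that $0\le j\le r$. Then $\Theta+jG\le\Theta+\sum c_i\mu^*\dv(g_i)$, and the right side has coefficients less than $1$ because $(W,B)$ is klt. Hence $L_j$ is effective. It is also $\mu$-exceptional, since $\mu_*(\Theta+jG)\ge0$. Therefore
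\[
H^0(Z,L_j)=\cO(W)\qquad\text{for }0\le j\le r.
\]

The $r+1$ sections $g_i$ generate $\cO_Z(-G)$, so their Koszul complex is exact. After a twist it reads
\[
0\to\cO_Z(L_0)\to\cdots\to\cO_Z(L_{r-1})^{\oplus\binom{r+1}2}\to\cO_Z(L_r)^{\oplus(r+1)}\to\cO_Z(L_{r+1})\to0.
\]
No term has higher cohomology, so the complex of global sections is exact as well. In particular,
\[
\cO(W)^{\oplus\binom{r+1}2}\longrightarrow\cO(W)^{\oplus(r+1)}\xrightarrow{(g_0,\dots,g_r)}H^0(Z,L_{r+1})
\]
is exact. Thus every relation $\sum b_ig_i=0$ in $\cO(W)$ is an $\cO(W)$-linear combination of the trivial relations $g_j\cdot g_i-g_i\cdot g_j=0$. It follows that $b_0\in(g_1,\dots,g_r)$.
\end{proof}

\subsection{Degeneration along divisors of small log discrepancy}\label{ss:rees}

Let $x\in(X=\Spec R,B)$ be a klt singularity, and let $F_1,\dots,F_r$ be distinct prime divisors over $X$ with center $x$. Put $v_i=\ord_{F_i}$ and $a_i=A_{X,B}(v_i)$. Following \cite{Xu21}, define
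\[
R_m=\{f\in R\mid v_i(f)\ge m_i\text{ for all }i\}\qquad(m\in\bZ^r)
\]
and
\[
\cR=\bigoplus_{m\in\bZ^r}R_m\,t^{-m}\subseteq R[t_1^{\pm1},\dots,t_r^{\pm1}].
\]
This ring contains $R[t_1,\dots,t_r]$, and for $f\in R_m$ we have
\begin{equation}\label{eq:ideal}
ft^{-m}\in(t_1,\dots,t_r)\cR\quad\Longleftrightarrow\quad f\in\sum_iR_{m+e_i}.
\end{equation}
For $0\ne h\in R$ we write $\tilde h=h\,t_1^{-v_1(h)}\cdots t_r^{-v_r(h)}\in\cR$. Fix a log resolution $\mu\colon Z\to X$ of $(X,B)$ on which all $F_i$ appear. They are $\mu$-exceptional since $n\ge2$.

We include the proof of the following well-known consequence of \cite{BCHM}.

\begin{lem}\label{lem:reesfg}
If $a_i<1$ for all $i$, then $\cR$ is a finitely generated $R$-algebra.
\end{lem}

\begin{proof}
The assertion is local on $X$ and is clear away from $x$, so we may assume that $K_X+B\sim_\bQ0$. Write
\[
K_Z+B^+=\mu^*(K_X+B)+B^-,
\]
where $B^+$ and $B^-$ are effective without common components. Then $(Z,B^+)$ is klt, each $F_i$ is a component of $B^+$, and $B^-$ is exceptional. Since $\mu$ is birational and $X$ is affine, there is a nonzero $g\in R$ such that $\mu^*\dv(g)$ contains an effective ample divisor. For $k$ sufficiently large and divisible, the $2r$ boundaries
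\[
\Theta_i^\pm=B^++\tfrac1k\mu^*\dv(g)\pm\tfrac1kF_i
\]
satisfy the hypotheses of Theorem \ref{thm:inputs}(2), and $k(K_Z+\Theta_i^\pm)\sim kB^-\pm F_i$. Passing to a Veronese subring, we find that
\[
\bigoplus_{p,q\in\bN^r}H^0\Big(Z,\sum_ip_i(kB^--F_i)+\sum_iq_i(kB^-+F_i)\Big)
\]
is finitely generated over $R$. All divisors appearing here are exceptional, and $B^-$ is effective and contains no $F_i$. As $X$ is normal, the summand indexed by $(p,q)$ is therefore $R_{p-q}$. So this algebra surjects onto $\cR$.
\end{proof}

The next proposition is the central step.

\begin{prop}\label{prop:nzd}
Let $0\ne h\in R$ and let $\varepsilon\in(0,1)$ be rational. Suppose that
\[
B\ge\varepsilon\dv(h)\qquad\text{and}\qquad a_1+\dots+a_r<\varepsilon.
\]
Then $\cR$ is finitely generated, and $\tilde h$ is a nonzerodivisor on $\cR/(t_1,\dots,t_r)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:reesfg}, $\cX=\Spec\cR$ is a variety. The natural morphism $p\colon\cX\to X\times\bA^r$ is an isomorphism over the locus $t_1\cdots t_r\ne0$.

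Let $\tilde v_i$ be the order of vanishing along the exceptional divisor of the blowup of $F_i\times\{t_i=0\}$ in $Z\times\bA^r$. Explicitly,
\[
\tilde v_i\Big(\sum_mf_mt^{-m}\Big)=\min_m\big(v_i(f_m)-m_i\big).
\]
Thus $\cR$ is the intersection of $R[t_1^{\pm1},\dots,t_r^{\pm1}]$ with the valuation rings of the $\tilde v_i$, so $\cX$ is normal. Moreover $t_i\cR=\{g\in\cR\mid\tilde v_i(g)>0\}$. Hence $H_i=\dv(t_i)$ is a prime divisor on $\cX$, and $\ord_{H_i}=\tilde v_i$.

Put $\tau=(\varepsilon-\sum a_i)/r\in(0,1)$, and consider the boundary
\[
\Gamma=B\times\bA^r+(1-\tau)\sum_i\{t_i=0\}
\]
on $X\times\bA^r$. Computing on the log resolution $Z\times\bA^r$, we see that $(X\times\bA^r,\Gamma)$ is klt and that $\tilde v_i$ has log discrepancy $a_i+\tau$ with respect to it. Therefore $p^*(K_{X\times\bA^r}+\Gamma)=K_\cX+\cB$, where
\[
\cB=B_\cX+\sum_i(1-a_i-\tau)H_i
\]
and $B_\cX$ is the closure of $B\times(\bA^1\setminus\{0\})^r$. Since $a_i+\tau\le\varepsilon<1$, the divisor $\cB$ is effective. Every divisor over $\cX$ is a divisor over $X\times\bA^r$ with the same log discrepancy, so $(\cX,\cB)$ is a klt pair.

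As $\tilde v_i(\tilde h)=0$, no $H_i$ occurs in $\dv(\tilde h)$. Hence $B\ge\varepsilon\dv(h)$ implies $B_\cX\ge\varepsilon\dv(\tilde h)$, and so
\[
\cB\ge\varepsilon\dv(\tilde h)+\sum_i(1-a_i-\tau)\dv(t_i).
\]
The coefficients on the right add up to $\varepsilon+r-\sum a_i-r\tau=r$. Now apply Lemma \ref{lem:koszul} to $(g_0,g_1,\dots,g_r)=(\tilde h,t_1,\dots,t_r)$.
\end{proof}

\subsection{Identifying the central fiber}

It remains to choose the divisors $F_i$ and to compare $\cR/(t_1,\dots,t_r)$ with $\gr_vR$.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Write $v=v_\alpha$ as in Section \ref{ss:qm}, with $\alpha_1,\dots,\alpha_r$ linearly independent over $\bQ$.

\medskip\noindent
\emph{Step 1: the choices.}
Let $\Spec S\subseteq Y$ be an affine neighborhood of $\eta$ such that $z_1,\dots,z_r$ lie in $S$ and generate the prime ideal of $\eta$. The ring $S$ is a finitely generated subalgebra of the fraction field of $R$. So there is a nonzero $h\in\fm_x$ with
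\[
R\subseteq S\subseteq R[1/h].
\]
Let $\varepsilon$ be the number that the hypothesis provides for this $h$. Then $\varepsilon<1$, because $(X,\Delta+\varepsilon\dv(h))$ is klt.

Next take $\beta^i,q_i,s_i$ from Lemma \ref{lem:approx}, and put $v_i=v_{\beta^i}=\ord_{F_i}$. By \eqref{eq:monomial},
\begin{equation}\label{eq:compare}
v_i(f)\ge q_iv(f)\qquad\text{and}\qquad v(f)\ge\sum_is_iv_i(f)\qquad\text{for all }f\in R.
\end{equation}
By \eqref{eq:linear}, if $\delta$ in Lemma \ref{lem:approx} is small enough, then
\[
\sum_i\big(A_{X,\Delta}(v_i)-q_iA_{X,\Delta}(v)\big)<\frac\varepsilon2.
\]

Finally, since $v$ is an almost lc place, we can choose a klt boundary $B=\Delta+\varepsilon\dv(h)+D$, with $D$ effective and $\bQ$-Cartier, such that $(\sum_iq_i)A_{X,B}(v)<\varepsilon/2$. By \eqref{eq:compare} we have $v_i(B-\Delta)\ge q_iv(B-\Delta)$. Hence
\[
\sum_iA_{X,B}(v_i)\le\sum_i\big(A_{X,\Delta}(v_i)-q_iA_{X,\Delta}(v)\big)+\sum_iq_iA_{X,B}(v)<\varepsilon.
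\]
Let $R_m$, $\cR$ and $\tilde h$ be as in Section \ref{ss:rees}. By Proposition \ref{prop:nzd}, $\cR$ is finitely generated and $\tilde h$ is a nonzerodivisor on $\cR/(t_1,\dots,t_r)$.

By \eqref{eq:compare} we also have $R_m\subseteq\fa_{\langle s,m\rangle}(v)$, where $s=(s_1,\dots,s_r)$. So there is a homomorphism of $\bk$-algebras
\[
\theta\colon\cR\to\gr_vR,\qquad ft^{-m}\mapsto[f]\in\fa_{\langle s,m\rangle}(v)/\fa_{>\langle s,m\rangle}(v).
\]
It suffices to show that $\theta$ is surjective. We first describe its kernel.

\medskip\noindent
\emph{Step 2: if $f\in R_m$ and $v(f)>\langle s,m\rangle$, then $f\in\sum_iR_{m+e_i}$.}
Fix a positive integer $N>\max_im_i$. We can write
\[
f=\sum_{|\gamma|\le N}c_\gamma z^\gamma,\qquad c_\gamma\in S,
\]
where each $c_\gamma$ with $|\gamma|<N$ is zero or a unit at $\eta$. Indeed, proceeding by increasing degree, a coefficient that vanishes at $\eta$ lies in $(z_1,\dots,z_r)S$ and can be moved into the next degree. Continuing this process beyond degree $N$ yields an expansion to which \eqref{eq:monomial} applies, with the same terms in degrees less than $N$.

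Suppose that $c_\gamma\ne0$. We claim that $\langle\beta^i,\gamma\rangle\ge m_i$ for all $i$, with strict inequality for at least one $i$. If $|\gamma|=N$, this holds because $\langle\beta^i,\gamma\rangle\ge N$. If $|\gamma|<N$, then \eqref{eq:monomial} gives $\langle\beta^i,\gamma\rangle\ge v_i(f)\ge m_i$ and
\[
\sum_is_i\langle\beta^i,\gamma\rangle=\langle\alpha,\gamma\rangle\ge v(f)>\sum_is_im_i,
\]
which proves the claim.

Since $S\subseteq R[1/h]$, there is $k\in\bN$ such that all the terms $h^kc_\gamma z^\gamma$ lie in $R$. Put $u=(v_1(h),\dots,v_r(h))$. The $v_i$ are nonnegative on $S$, so by the claim each of these terms lies in $R_{ku+m+e_i}$ for some $i$. By \eqref{eq:ideal},
\[
\tilde h^k\cdot ft^{-m}\in(t_1,\dots,t_r)\cR.
\]
As $\tilde h$ is a nonzerodivisor modulo this ideal, we get $ft^{-m}\in(t_1,\dots,t_r)\cR$. Applying \eqref{eq:ideal} again completes Step 2.

\medskip\noindent
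\emph{Step 3: $\theta$ is surjective.}
The $s_i$ are positive and $\bQ$-linearly independent. We can therefore list the elements of $\bN^r$ as $m^{(0)}=0,m^{(1)},m^{(2)},\dots$ so that the numbers $\lambda_k=\langle s,m^{(k)}\rangle$ increase strictly to infinity. Put
\[
I_k=\sum_{l\ge k}R_{m^{(l)}}\subseteq\fa_{\lambda_k}(v).
\]
Let $0\ne f\in R$. Since $I_0=R$ and $v(f)<\infty$, there is a largest $k$ with $f\in I_k$. Write $f=f'+f''$ with $f'\in R_{m^{(k)}}$ and $f''\in I_{k+1}$. If $v(f')>\lambda_k$, then Step 2 gives $f'\in I_{k+1}$, contradicting the choice of $k$. Hence $v(f')=\lambda_k<v(f'')$, and the initial form of $f$ in $\gr_vR$ equals $\theta(f't^{-m^{(k)}})$.

Initial forms span $\gr_vR$, so $\theta$ is surjective. Thus $\gr_vR$ is a quotient of the finitely generated $\bk$-algebra $\cR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A minimizer $v$ is quasi-monomial by Theorem \ref{thm:qm}, and it satisfies the remaining hypothesis of Theorem \ref{thm:criterion} by Proposition \ref{prop:minimizer}. Hence $\gr_vR$ is finitely generated.
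\end{proof}

\end{document}
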